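\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mm}{{\boldsymbol m}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\cusp}{\mathrm{cusp}}
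\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\title{Cuspidal Localization of Callias Classes in Arbitrary Rank\\
and the Optimal Range of Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wang and Wu showed that, for Hilbert modular groups and twists with all
$m_j\geq2$, the Borel--Serre Callias higher index maps to the
equivariant cuspidal index in congruence quotients. We extend this to
every irreducible noncocompact arithmetic lattice of a Hermitian
symmetric space, in any $\QQ$-rank, and find the exact range of
integer weights: the formula holds throughout a commensurability class
if and only if $\max_j|m_j|\geq2$. For every nonzero weight, the image
of the higher index is the full $L^2$-index. The proof rests on a
positive anticommutator estimate at infinity. We also compute the
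higher index itself. For Hilbert modular groups this gives a closed
formula for the equivariant cuspidal index in all integer weights.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 58J20; Secondary 19K56, 11F55, 11F41.

\medskip
\noindent\textbf{Keywords.}
Callias-type operators, Hermitian locally symmetric spaces,
higher index, cusp forms, equivariant Euler characteristic.

\section*{Introduction}

Let $X=X_1\times\dots\times X_r$ be a Hermitian symmetric space of
noncompact type, with irreducible factors $X_j$. Let $\Gamma$ be an
irreducible arithmetic lattice such that $\Gamma\backslash X$ is not
compact. A twisted Dolbeault operator on a finite cover of this
quotient has two natural indices. The first is the index of its
restriction to cusp forms. The second is obtained by adding a Callias
potential at infinity, and it lifts to the $K$-theory of the group
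$C^*$-algebra of $\Gamma$. This paper determines the weights for which
the two agree.

Our starting point is the theorem of Wang and Wu \cite{WW}, who credit
the approach for the upper half-plane $\HH$ to an unpublished
manuscript of Kasparov. They prove the equality for Hilbert modular
groups and congruence covers, when the twist is at least the square of
the canonical bundle on every factor. Their argument uses the
Eisenstein spectral decomposition in $\QQ$-rank one and explicit
eigenvalues. We remove the restrictions on the group, the rank and the
cover. The condition on the twist is needed on one factor only, and
may have either sign.

There is a large literature on $L^2$-index theorems with correction
terms from the cusps. We mention Barbasch--Moscovici \cite{BM} in real
rank one, M\"uller \cite{Muller} in $\QQ$-rank one, Stern
\cite{Stern89,Stern94} for Hermitian spaces of higher rank, Arthur
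\cite{Arthur} for flat coefficients, and the $K$-theoretic treatment
of Guo--Hochs--Wang \cite{GHW}. The work closest to our $L^2$
statement is that of Deitmar \cite{Deitmar}, who uses the trace
formula to study the vanishing of the corrections for twisted Euler
operators on products of at least two rank-one spaces.

We now describe the results. Let $\Gamma_0\triangleleft\Gamma$ be any
torsion-free normal subgroup of finite index, and set
\[
 M=\Gamma_0\backslash X,\qquad Q=\Gamma/\Gamma_0,\qquad
 L_\mm=\boxtimes_{j=1}^rK_{X_j}^{m_j}\quad(\mm\in\ZZ^r),
\]
where $K_{X_j}$ is the canonical bundle. Let
$D=\bar\partial+\bar\partial^*$ act on $L_\mm$-valued forms of all
bidegrees on $M$, graded by total degree. We define a Callias class on
the Borel--Serre space, equal to that of \cite{WW} in their setting.
Write $\alpha_\mm\in K_0(C^*_{\max}(\Gamma))$ for its higher index and
$\pi_{\max}:C^*_{\max}(\Gamma)\to C^*(Q)$ for the quotient map. Our
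main result, Theorem~\ref{thm:main}, says that in each
commensurability class
\[
 \boxed{\;
 (\pi_{\max})_*\alpha_\mm=\Ind_Q(D_\cusp^+)
 \ \text{ for all }(\Gamma,\Gamma_0)
 \quad\Longleftrightarrow\quad \max_j|m_j|\geq2.\;}
\]
It also shows that $(\pi_{\max})_*\alpha_\mm=\Ind_Q(D^+)$ whenever
$\mm\neq0$. For these weights the discrepancy is therefore the index
on the residual spectrum. Theorem~\ref{thm:bundle} gives the
corresponding equalities for homogeneous vector bundles.

The higher index can be computed before passing to any quotient. For
every $\mm$, Theorem~\ref{thm:higher} gives
\[
 \alpha_\mm=\sum_\sigma(-1)^{\dim\sigma}
      \ind_{\Gamma_\sigma}^\Gamma[L_{\mm,\sigma}],
\]
where $\sigma$ runs over the orbits of cells in a finite $\Gamma$-CW
model of $X$. In particular $\alpha_\mm$ is periodic in $\mm$. This is
a twisted, noncocompact version of the theorem of L\"uck and Rosenberg
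on equivariant Euler classes \cite{LR}. Like theirs, it is proved by
localizing at the zeros of a vector field, following Witten
\cite{Witten}.

For Hilbert modular groups with $r\geq2$ we evaluate the discrepancy
completely. Put $\epsilon(0)=2$, $\epsilon(\pm1)=-1$ and
$\epsilon(m)=0$ for $|m|\geq2$. Then, for all $\Gamma$, $\Gamma_0$ and
$\mm\in\ZZ^r$,
\[
 (\pi_{\max})_*\alpha_\mm-\Ind_Q(D_\cusp^+)
   =\epsilon(m_1)\cdots\epsilon(m_r)\,\mathbf1
 \quad\text{in }R(Q).
\]
For the other groups and the $3^r$ exceptional weights, we show that
the discrepancy is nonzero for some congruence group in the class. We
do not compute it for each $\Gamma$.

The analytic idea is as follows. The Callias potential $\Phi$ acts on
the holomorphic exterior algebra, through the differential of a height
function. The analogous endomorphism $\Psi$ of the antiholomorphic
exterior algebra anticommutes with $\Phi$, so $\{D+t\Phi,\Psi\}$ does
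not depend on $t$. We show that it has a definite sign at infinity, up
to a small error. This makes $D+t\Phi$ Fredholm for every $t$. The
method is related to the commutator technique of Mourre \cite{Mourre}
and to the estimates of Donnelly--Fefferman \cite{DF}. Our height
function is a variant of the exhaustions of Harder \cite{Harder} and
Leuzinger \cite{Leuzinger}.

Section~\ref{sec:class} constructs the height function and computes
the higher index. Section~\ref{sec:cusp} proves the comparison theorem
and its sharpness. Section~\ref{sec:explicit} treats Hilbert modular
varieties and holomorphic cusp forms.

\section{The Borel--Serre class in arbitrary rank and its higher index}
\label{sec:class}

Let $\fg_\QQ$ be a simple Lie algebra over $\QQ$ of $\QQ$-rank
$\ell\geq1$. Let $G$ be a connected linear Lie group with Lie algebra
$\fg=\fg_\QQ\otimes\RR$, whose simple ideals are $\fg_1,\dots,\fg_r$.
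We assume that $X=G/K=X_1\times\dots\times X_r$ is Hermitian, and fix
an invariant K\"ahler metric, with complex structure $J$. A subgroup
$\Gamma\subset G$ is \emph{arithmetic} if it has finite index in the
stabilizer of some lattice $\fg_\ZZ\subset\fg_\QQ$. These groups form
one commensurability class. We keep the notation $\Gamma_0,M,Q$ of the
introduction.

Let $E$ be the homogeneous holomorphic Hermitian bundle attached to a
finite-dimensional unitary representation of $K$, and put
\[
 \cE=\Lambda^{*,*}T^*X\otimes E,\qquad D=\bar\partial+\bar\partial^*.
\]
Invariant objects on $X$ and their descents to $M$ are denoted by the
same letters. The manifold $M$ is complete and $2D^2-\nabla^*\nabla$
is bounded, so $D$ is self-adjoint on $L^2(M,\cE)$ with domain the
Sobolev space $H^1$. Its kernel is finite-dimensional and belongs to
the discrete automorphic spectrum \cite{BG,Moscovici}. We write
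$\Ind_Q$ for the class of a graded kernel in $R(Q)$, and reserve
$\ind$ for induction.

\subsection{The height function}

Let $\cP$ be the set of maximal proper rational parabolic subgroups of
$G$. For $P\in\cP$, let $N_P$ be the unipotent radical, $\fn_P$ its
Lie algebra, and $\Gamma_P=\Gamma_0\cap P$. Let $v_P$ generate the top
exterior power of $\fn_P\cap\fg_\ZZ$. The Killing form and the Cartan
involution at $x\in X$ define a norm $|\cdot|_x$ on $\Lambda^*\fg$,
with $|gv|_{gx}=|v|_x$.

Fix a minimal rational parabolic subgroup $P_0$, the Lie algebra $\fa$
of a maximal $\QQ$-split torus in $P_0$, and a point $o\in X$ whose
Cartan involution is $-1$ on $\fa$. Let $\lambda_1,\dots,\lambda_\ell$
be the simple roots, and define $H_0\in\fa$ by $\lambda_k(H_0)=1$ for
all $k$. Let $P_k\supset P_0$ be the member of $\cP$ whose nilradical
contains the root space of $\lambda_k$. On $\fa$ put
\[
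 \rho_k(H)=\tr(\ad H|\fn_{P_k}),\qquad
 \varpi_k=\rho_k/\rho_k(H_0),\qquad \varpi=\max_k\varpi_k.
\]
For $P$ conjugate to $P_k$, define
\[
 b_P(x)=-\rho_k(H_0)^{-1}\log|v_P|_x .
\]
This family is $\Gamma$-equivariant. Since the $v_P$ lie in a lattice,
only finitely many $b_P$ exceed a given constant on a given compact
set.

An element $p\in P$ changes $b_P$ by a multiple of
$\log|\det(p|\fn_P)|$. Thus $b_P$ is invariant under the unipotent
elements of $P$, and $db_P$ is invariant under the transitive group
$P$. In particular $db_P$ and $\nabla db_P$ are bounded, uniformly in
$P$. As $\fn_P=\bigoplus_j\fn_P\cap\fg_j$, the function $b_P$ is a sum
of functions on the factors $X_j$. No summand $\fn_P\cap\fg_j$ is
zero, because the ideal generated by $\fn_P$ is rational and so equals
$\fg$.

Write $\nabla_j$ for the gradient along $X_j$. Take an Iwasawa
decomposition at $x$ for a minimal real parabolic subgroup of $G$
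contained in $P$. Then $\nabla_jb_P(x)$ is a positive multiple of the
vector dual to the sum of the restricted roots in $\fn_P\cap\fg_j$. It
is therefore nonzero and lies in the closed positive chamber. It is
central in the Levi subalgebra of $P$ at $x$, and the sum of its
positive eigenspaces in $\fg$ is $\fn_P\cap\fg_j$. Two vectors in one
closed chamber have nonnegative inner product, so
\begin{equation}\label{eq:acute}
 \langle\nabla_jb_P,\nabla_jb_{P'}\rangle\geq0
 \qquad\text{if $P\cap P'$ is parabolic.}
\end{equation}

Consider points of the form
\begin{equation}\label{eq:siegel}
 x=\xi\omega e^Ho,\qquad \xi\in\Xi,\quad\omega\in\Omega,\quad
 H\in\fa,\quad\lambda_k(H)\geq-c\ \text{ for all }k,
\end{equation}
where $\Xi$ is a finite set of rational elements of $G$ and
$\Omega\subset P_0$ is compact. By reduction theory
\cite[\S13]{Borel}, for suitable $\Xi,\Omega,c$ these points meet
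every $\Gamma_0$-orbit. The next lemma holds for any $\Xi,\Omega,c$.

\begin{lemma}\label{lem:siegel}
There are $C,\eta>0$ such that, for $x$ as in \eqref{eq:siegel},
\begin{align}
 \lambda_k(H)&\geq\varpi(H)-C\bigl(\varpi(H)-\varpi_k(H)\bigr),
   \label{eq:root}\\
 |b_P(x)-\varpi_k(H)|&\leq C\qquad\text{if }P=\xi P_k\xi^{-1},
   \label{eq:standard}\\
 b_P(x)&\leq(1-\eta)\varpi(H)+C
   \qquad\text{if }P\not\supset\xi P_0\xi^{-1}.\label{eq:other}
\end{align}
\end{lemma}

\begin{proof}
The weight $\varpi_k$ is orthogonal to $\lambda_l$ for $l\neq k$ and
pairs positively with $\lambda_k$. Hence
$\lambda_k=\sum_lc_{kl}\varpi_l$ with $c_{kk}>0$ and $c_{kl}\leq0$ for
$l\neq k$. Evaluation at $H_0$ gives $\sum_lc_{kl}=1$. So
$\lambda_k=\varpi-\sum_lc_{kl}(\varpi-\varpi_l)$, which implies
\eqref{eq:root}.

The elements $e^{-H}\omega e^H$ stay in a compact set. Therefore
$|v_P|_x\asymp|e^{-H}\xi^{-1}v_P|_o$, uniformly in $P$, and
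\eqref{eq:standard} follows.

Let $P\neq\xi P_k\xi^{-1}$ be conjugate to $P_k$. The vector
$\xi^{-1}v_P$ lies in the $G$-module generated by $v_{P_k}$, and is
not a multiple of $v_{P_k}$. By the Poincar\'e--Birkhoff--Witt
theorem, it has a nonzero component of some weight
$\rho_k-\lambda_k-\sum_ln_l\lambda_l$ with $n_l\geq0$. The weight
projections are rational. This component therefore lies in a fixed
lattice, and its norm is bounded below. Consequently
\[
 \varpi(H)-b_P(x)\geq
 \bigl(\varpi(H)-\varpi_k(H)\bigr)
   +\frac{\lambda_k(H)+c}{\rho_k(H_0)}-C.
\]
The first two terms on the right are nonnegative. By \eqref{eq:root},
their sum is at least $\eta\varpi(H)$ for some fixed $\eta>0$.
\end{proof}

We now smooth the maximum of the $b_P$ at a large scale $\tau$.

\begin{proposition}\label{prop:height}
There is a constant $C$ with the following property. For each
$\tau\geq1$ there are a smooth $\Gamma$-invariant function $h$, proper
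and bounded below on $M$, a number $R$, and a $\Gamma$-equivariant
family of smooth functions $w_P\geq0$ on $\{h>R\}\subset X$. With
$U_P=\{w_P>0\}$, they satisfy the following on $\{h>R\}$.
\begin{enumerate}
\item[(i)] $dh=\sum_Pw_P\,db_P$, $\sum_Pw_P=1$ and
$|dw_P|\leq C/\tau$.
\item[(ii)] For each $x$, the groups $P$ with $x\in U_P$ contain a
common minimal rational parabolic subgroup. In particular there are at
most $\ell$ of them, and $\Gamma_P\backslash U_P$ embeds in $M$.
\item[(iii)] The set $U_P$ and the restrictions of $h$ and $w_P$ to it
are $N_P$-invariant.
\item[(iv)] If $b_P(x)=\max_{P'}b_{P'}(x)>R$, then $x\in U_P$.
\item[(v)] $dh$ and $\nabla dh$ are bounded, and
$|\nabla_jh|\geq1/C$ for every $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth convex function $\psi$ which vanishes on
$(-\infty,-1]$, is positive elsewhere, and has $\psi(0)=1$. Define
$h(x)$ by
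\begin{equation}\label{eq:h}
 \sum_{P\in\cP}\psi(s_P)=1,\qquad s_P=\frac{b_P(x)-h(x)}{\tau}.
\end{equation}
The sum is locally finite, and is strictly decreasing in $h(x)$ where
it is positive. So there is a unique solution, and
\[
 \max_Pb_P\leq h<\max_Pb_P+\tau.
\]
Convexity gives $\psi'\geq\psi$ on $(-\infty,0]$, whence
$\sum_P\psi'(s_P)\geq1$. By the implicit function theorem, $h$ is
smooth and $dh=\sum_Pw_P\,db_P$, where
\[
 w_P=\psi'(s_P)\Big/\sum_{P'}\psi'(s_{P'}).
\]
Note that $w_P>0$ exactly when $b_P>h-\tau$. This gives (iv).

At the points \eqref{eq:siegel}, Lemma~\ref{lem:siegel} gives
$|h-\varpi(H)|\leq\tau+C$. Each $\varpi_k$ is a nonnegative
combination of simple roots in which $\lambda_k$ occurs. Hence $h$ is
proper and bounded below on $M$. If $R$ is large, \eqref{eq:other}
shows that only the groups $\xi P_k\xi^{-1}$ can have $w_P(x)>0$ when
$h(x)>R$. These groups are pairwise nonconjugate, which proves (ii).
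Since $|ds_P|\leq C/\tau$ and at most $\ell$ terms contribute, (i)
follows. Then (v) follows from (i), (ii) and \eqref{eq:acute}.

For (iii), let $x\in U_P$ and $n\in N_P$. By (ii), every $P'$ with
$x\in U_{P'}$ contains $N_P$, so $b_{P'}(nx)=b_{P'}(x)$. Equation
\eqref{eq:h} then gives $h(nx)\geq h(x)$. Thus $U_P\cap N_Px$ is
precisely the set on which $h|_{N_Px}$ attains its minimum. It is open
and closed in the orbit, and so is the whole orbit. The nonzero terms
of \eqref{eq:h} are therefore constant along the orbit, and so is
$w_P$.
\end{proof}

\subsection{The potential class and its localization}

The group $\Gamma$ acts properly and cocompactly on the Borel--Serre
space $\overline X^{\BS}$ \cite{BS}. For a smooth real function
$\beta$, put
\[
 \Phi_\beta=(\partial\beta\wedge)+(\partial\beta\wedge)^*,
 \qquad\text{so that}\quad\Phi_\beta^2=|\partial\beta|^2.
\]
Take $\beta=e^h$. Then $|\partial\beta|\to\infty$ on $M$, so
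$a(1+\Phi_\beta^2)^{-1}\in C_0(X)$ for all
$a\in C_0(\overline X^{\BS})$. We obtain a class
\[
 \Theta=\bigl[C_0(X,\Lambda^{*,0}T^*X),\,
      \Phi_\beta(1+\Phi_\beta^2)^{-1/2}\bigr]
   \in KK_0^\Gamma(C_0(\overline X^{\BS}),C_0(X)).
\]

\begin{definition}
Let $[D^{0,*}]$ be the class of the Dolbeault operator on
$\Lambda^{0,*}T^*X\otimes E$. The Callias class and its higher index
are
\[
 x_E=\Theta\widehat\otimes_{C_0(X)}[D^{0,*}],\qquad
 \alpha_E=\Ind_\Gamma(x_E)\in K_0(C^*_{\max}(\Gamma)),
\]
where $\Ind_\Gamma$ is maximal assembly. For $E=L_\mm$ we write
$\alpha_\mm$.
\end{definition}

For a Hilbert modular group, $h=r^{-1}\log q+\mathrm{const}$ deep in
each cusp, where $q=\prod_jy_j$. The function used in \cite{WW} equals
$\varepsilon q^2$ there. The linear path between that function and
$e^h$ gives a homotopy of potential cycles. By the product formula
\cite[Theorem~1.2]{WW}, our class is the one defined in that paper.

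Invariant Morse functions for a finite group action are dense
\cite[\S4]{Wasserman}. Perturbing $h$ on a compact subset of $M$, we
obtain a $\Gamma$-invariant Morse function $\varphi$ with finitely
many orbits of critical points. At a critical point $z\in X$, let
$\varphi_z$ be the quadratic part of $\varphi$, and let $T_z^-$ be its
negative space. Put
\[
 \nu_z=(-1)^{\dim T_z^-}[E_z\otimes\det T_z^-]\in R(\Gamma_z).
\]

\begin{lemma}\label{lem:model}
For $t>0$, let
$B_{z,t}=\bar\partial+\bar\partial^*+t\Phi_{\varphi_z}$ act on
$E_z$-valued forms on the Euclidean space $T_zX$. Its graded
$L^2$-kernel consists of Gaussians and represents $\nu_z$. The nonzero
spectrum of $B_{z,t}^2$ lies in $[ct,\infty)$ for some $c>0$.
\end{lemma}

\begin{proof}
For a real covector $v$, let $A_v$ and $\bar A_v$ be exterior
multiplication by $\sqrt2\,v^{1,0}$ and $\sqrt2\,v^{0,1}$. For
$0\leq s\leq\pi/4$, set
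\begin{align*}
 c_s(v)&=\sin s\,(A_v-A_v^*)+\cos s\,(\bar A_v-\bar A_v^*),\\
 \hat c_s(v)&=\cos s\,(A_v+A_v^*)+\sin s\,(\bar A_v+\bar A_v^*).
\end{align*}
Then $-c_s(v)^2=\hat c_s(v)^2=|v|^2$. The scalars $\{A_v,A_w^*\}$ and
$\{\bar A_v,\bar A_w^*\}$ are complex conjugates, and this gives
$\{c_s(v),\hat c_s(w)\}=0$.

Write $\varphi_z=\frac12\sum\kappa_ax_a^2$ in orthonormal real
coordinates. The operators $S_{a,s}=c_s(dx_a)\hat c_s(dx_a)$ are
commuting self-adjoint involutions, and
\[
 2B_{z,t}^2=\sum_a\bigl(-\partial_a^2+t^2\kappa_a^2x_a^2
       +t\kappa_aS_{a,0}\bigr).
\]
This proves the spectral gap. The kernel is a Gaussian times
$W_0\otimes E_z$, where $W_s$ is the joint eigenspace
$\{S_{a,s}=-\operatorname{sgn}\kappa_a\}$. The $W_s$ form a continuous
family of graded representations of the finite group $\Gamma_z$, so
they are all isomorphic. At $s=\pi/4$ we have
$c_s(v)=v\wedge{}-\iota_v$ and $\hat c_s(v)=v\wedge{}+\iota_v$. Hence
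$W_{\pi/4}$ is spanned by $\bigwedge_{\kappa_a<0}dx_a$.
\end{proof}

For a finite subgroup $\Gamma'\subset\Gamma$, let
$\ind_{\Gamma'}^\Gamma:R(\Gamma')\to K_0(C^*_{\max}(\Gamma))$ be
induced by the inclusion. Let $Y$ be a $\Gamma$-CW complex with
finitely many orbits of cells and a $\Gamma$-homotopy equivalence
$Y\to X$. One may take a triangulated sublevel set of $h$ at a large
height. The stabilizer $\Gamma_\sigma$ of a cell fixes it pointwise,
and acts on the fibre $E_\sigma$ over any of its points.

\begin{theorem}\label{thm:higher}
For every $E$,
\begin{equation}\label{eq:higher}
 \alpha_E=\sum_z\ind_{\Gamma_z}^\Gamma\nu_z
   =\sum_\sigma(-1)^{\dim\sigma}\ind_{\Gamma_\sigma}^\Gamma[E_\sigma],
\end{equation}
where $z$ and $\sigma$ run over the $\Gamma$-orbits of critical points
of $\varphi$ and of cells of $Y$. In particular $\alpha_E$ does not
depend on $\tau$.
\end{theorem}

\begin{proof}
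Let $\mathcal O=\coprod\mathcal O_z$ be an invariant union of small
disjoint balls about the critical points. For small $\delta>0$, the
operator $\Phi_\varphi/\max(\delta,|\partial\varphi|)$ has square one
outside a union of smaller balls. It differs from the operator
defining $\Theta$ by an endomorphism that vanishes at infinity on $M$,
so it also represents $\Theta$.

The $C_0$-sections of $\Lambda^{*,0}T^*X$ over the open set
$(X\times[0,1))\cup(\mathcal O\times[0,1])$ give a homotopy from this
cycle to its restriction to $\mathcal O$. Next contract each ball
radially. This deforms the left action of $C_0(\overline X^{\BS})$ on
sections over $\mathcal O_z$ to evaluation at $z$. It follows that
$x_E$ is a sum of classes supported on the orbits $\Gamma z$. The
class on $\Gamma z$ is induced from the element of $R(\Gamma_z)$ that
pairs the potential class in $KK^{\Gamma_z}(\CC,C_0(\mathcal O_z))$
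with the Dolbeault class of $\mathcal O_z$.

Rescaling normal coordinates deforms the symbol to a constant symbol,
and $\varphi-\varphi(z)$ to $\varphi_z$. The pairing is then the usual
Euclidean Bott--Dirac product, represented by $B_{z,1}$. It equals
$\nu_z$ by Lemma~\ref{lem:model}. On an orbit $\Gamma/\Gamma_z$,
assembly is $\ind_{\Gamma_z}^\Gamma$. This proves the first equality.

The last sum in \eqref{eq:higher} is the image of the universal
equivariant Euler characteristic of $Y$ \cite[\S2]{LR} under a
homomorphism, which sends a component of $X^{\Gamma'}$ containing $x$
to $\ind_{\Gamma'}^\Gamma[E_x]$. It is therefore independent of $Y$.
Equivariant Morse theory \cite{Wasserman} provides a model $Y$ built
by attaching $\Gamma\times_{\Gamma_z}\mathbb D_z$ for each critical
orbit, where $\mathbb D_z$ is the unit disc of $T_z^-$. Triangulate
$\mathbb D_z$ equivariantly. The chain complex of
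$(\mathbb D_z,\partial\mathbb D_z)$ has Euler characteristic
$(-1)^{\dim T_z^-}[\det T_z^-]$ in $R(\Gamma_z)$. So the interior
cells of this disc contribute $\ind_{\Gamma_z}^\Gamma\nu_z$.
\end{proof}

\subsection{The index in a finite quotient}

Finite subgroups of $\Gamma$ inject into $Q$. The map $(\pi_{\max})_*$
thus replaces induction to $\Gamma$ by induction to $Q$ in
\eqref{eq:higher}. We realize the resulting class by a bounded
perturbation of $D$.

\begin{proposition}\label{prop:witten}
For large $t$, the operator $B_t=D+t\Phi_\varphi$ on $M$ is Fredholm,
and $\Ind_Q(B_t^+)=(\pi_{\max})_*\alpha_E$.
\end{proposition}

\begin{proof}
The potential anticommutes with the symbol of $D$, and
$\nabla d\varphi$ is bounded. Hence
\begin{equation}\label{eq:callias}
 B_t^2\geq t^2|\partial\varphi|^2-Ct.
\end{equation}
Choose a $Q$-equivariant partition $\phi_0^2+\sum_z\phi_z^2=1$, where
$z$ now runs over the critical points in $M$. We take $\phi_z$ equal
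to one within distance $t^{-2/5}$ of $z$ and supported within twice
that distance, with all gradients $O(t^{2/5})$. Then
\[
 \|B_tu\|^2\geq\|B_t\phi_0u\|^2+\sum_z\|B_t\phi_zu\|^2
      -Ct^{4/5}\|u\|^2.
\]
By \eqref{eq:callias}, the first term is at least
$ct^{6/5}\|\phi_0u\|^2$. Near $z$, use normal coordinates, radially
parallel frames and half-densities to identify sections with those of
the model. Then $B_t-B_{z,t}=O(|x|)\partial+O(1+t|x|^2)$. We also have
$\|\partial v\|\leq C(\|B_{z,t}v\|+t^{1/2}\|v\|)$, where $\partial v$
is the Euclidean gradient. For $v$ supported in
$\operatorname{supp}\phi_z$, this gives
\[
 \|(B_t-B_{z,t})v\|\leq Ct^{-2/5}\|B_{z,t}v\|+Ct^{1/5}\|v\|.
\]

Let $\mathcal W=\bigoplus_z\phi_z\ker B_{z,t}$. These estimates and
Lemma~\ref{lem:model} give $\|B_tu\|^2=o(t)\|u\|^2$ on $\mathcal W$,
and $\|B_tu\|^2\geq c't\|u\|^2$ on $\mathcal W^\perp$. Orthogonal
projection therefore maps $\mathcal W$ isomorphically onto the
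spectral subspace of $B_t^2$ for $[0,c't/2]$. This isomorphism
respects the grading and the $Q$-action. So $B_t$ is Fredholm, and its
index is the sum of the classes $\ind_{\Gamma_z}^Q\nu_z$ over the
critical orbits. Now apply Theorem~\ref{thm:higher}.
\end{proof}

\section{Cuspidal reduction by a positive anticommutator}
\label{sec:cusp}

For a function or section $u$ on $X$ that is invariant under
$\Gamma_0\cap N_P$, the constant term is
\[
 u_P(x)=\int_{(\Gamma_0\cap N_P)\backslash N_P}n^{-1}u(nx)\,dn,
\]
where $dn$ has total mass one. A section in $L^2(M,\cE)$ is cuspidal
if $u_P=0$ for every $P\in\cP$. We write $D_\cusp$ for the restriction
of $D$ to these sections. Positivity of a bundle \emph{along $X_j$}
refers to its restrictions to the slices parallel to $X_j$.

\begin{theorem}\label{thm:bundle}
Suppose that $E\otimes K_{X_j}^{-1}$ is Nakano semipositive along
$X_j$ for one index $j$. Then $D$ is Fredholm and
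\begin{equation}\label{eq:L2}
 (\pi_{\max})_*\alpha_E=\Ind_Q(D^+).
\end{equation}
If $E\otimes K_{X_j}^{-1}$ is Nakano positive along $X_j$, then
$\ker D$ is cuspidal, and so
\begin{equation}\label{eq:cusp}
 (\pi_{\max})_*\alpha_E=\Ind_Q(D_\cusp^+).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
Let $E=L_\mm$ with $\mm\in\ZZ^r$.
\begin{enumerate}
\item[(a)] If $\mm\neq0$, then \eqref{eq:L2} holds for all $\Gamma$
and $\Gamma_0$.
\item[(b)] If $\max_j|m_j|\geq2$, then \eqref{eq:cusp} holds for all
$\Gamma$ and $\Gamma_0$.
\item[(c)] If $\max_j|m_j|\leq1$, then \eqref{eq:cusp} fails for some
torsion-free congruence group $\Gamma=\Gamma_0$ in the given
commensurability class.
\end{enumerate}
\end{theorem}

We number the factors so that $j=1$ in Theorem~\ref{thm:bundle}. Let
$\bar\partial_1$ be the Dolbeault differential along $X_1$, and let
$q_1$ be the antiholomorphic degree in that factor. Then $D=D_1+D'$,
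where $D_1=\bar\partial_1+\bar\partial_1^*$ anticommutes with $D'$.
Define
\[
 \Psi=(\bar\partial_1h\wedge)+(\bar\partial_1h\wedge)^*,\qquad
 \Psi_P=(\bar\partial_1b_P\wedge)+(\bar\partial_1b_P\wedge)^*.
\]
These bounded endomorphisms anticommute with every $\Phi_\beta$.

\subsection{The anticommutator for one parabolic subgroup}

\begin{lemma}\label{lem:anti}
Let $P\in\cP$ and $V=\nabla_1b_P$. The field $JV$ is tangent to the
$N_P$-orbits. Let $\cY_P$ be differentiation along $JV$ in
$N_P$-invariant frames of $\cE$. Then $\cY_P-\nabla_{JV}$ is bounded,
and
\begin{equation}\label{eq:anti}
 -\{D,\Psi_P\}=-i\cY_P+\cR_P
\end{equation}
for a self-adjoint bundle endomorphism $\cR_P$. Every smooth
$N_P$-invariant section $f$ with $q_1=0$ and $\bar\partial_1f=0$
satisfies
\begin{equation}\label{eq:div}
 \operatorname{div}(|f|^2V)=2\langle\cR_Pf,f\rangle.
\end{equation}
If $E\otimes K_{X_1}^{-1}$ is Nakano semipositive along $X_1$, then
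$\cR_P\geq c_0$, where $c_0>0$ is independent of $P$.
\end{lemma}

\begin{proof}
Work at a point $x$, and identify the tangent space along $X_1$ with
the noncompact part $\fp$ of $\fg_1$. We use the polydisc theorem and
the restricted root theorem; see \cite{Moore} and
\cite[Ch.~III, \S2]{AMRT}. Let $d$ be the rank of $X_1$. There is a
subalgebra $\mathfrak{sl}_2(\RR)^d\subset\fg_1$ inducing a totally
geodesic holomorphic embedding of $\HH^d$, with
$(i,\dots,i)\mapsto x$, such that
\[
 V(x)=\sum_at_aH_a,\qquad t_a\geq0.
\]
Here $H_a$ is $\operatorname{diag}(1,-1)$ in the $a$-th factor. With
$(\varepsilon_a)$ dual to $(H_a)$, the restricted roots are among
$\pm2\varepsilon_a$, $\pm\varepsilon_a\pm\varepsilon_b$ and
$\pm\varepsilon_a$. The space $\fp$ is the orthogonal sum of the
complex subspaces in the first column below, and $J$ interchanges the
two summands in each of the first two rows. We say that
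$\mathrm{SO}(2)^d$ acts with weight $(n_a)$ on the fibre of
$\boxtimes_aK_\HH^{n_a/2}$. The second column gives its weight on the
corresponding $(1,0)$-covectors, with $(\delta_a)$ the standard basis
of $\ZZ^d$.
\[
\begin{array}{c|c|c|c}
 \text{subspace}&\text{weight}&\mu_k&\theta_k\\\hline
 \RR H_a\oplus\fp_{2\varepsilon_a}&2\delta_a&2t_a&t_a\\
 \fp_{\varepsilon_a-\varepsilon_b}\oplus\fp_{\varepsilon_a+\varepsilon_b}
   &\delta_a+\delta_b&t_a+t_b&\max(t_a,t_b)\\
 \fp_{\varepsilon_a}&\delta_a&t_a&t_a
\end{array}
\]
We now explain the last two columns.

In the coordinates $z_a=x_a+iy_a$ we have
$JV(x)=-\sum2t_a\partial_{x_a}$. The generator of translation in $x_a$
has $\ad V(x)$-eigenvalue $2t_a$, so it lies in $\fn_P$ when $t_a>0$.
This proves the tangency. On $\HH^d$, a homogeneous bundle with its
connection is a sum of line bundles $\boxtimes_aK_\HH^{n_a/2}$. The
translation-invariant frame $\prod(dz_a)^{n_a/2}$ has connection form
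$\sum n_a\,dz_a/(2iy_a)$. Therefore
\begin{equation}\label{eq:moment}
 \nabla_{JV}=\cY_P+i\mu,
\end{equation}
where $\mu$ acts by $\sum t_an_a$ in weight $(n_a)$. Choose a unitary
basis $(Z_k)$ of $T^{1,0}X_1$ adapted to the first column. Then $\mu$
acts on the $k$-th dual covector by $\mu_k$, and on its conjugate by
$-\mu_k$.

Let $Y\in\fg_1$ satisfy $[V(x),Y]=\kappa Y$ with $\kappa\geq0$. Its
Killing field commutes with the $P$-invariant field $V$. Along the
geodesic $e^{sV(x)}x$ it is $e^{-s\kappa}$ times a parallel field.
Hence $\nabla_YV=-\kappa Y$ at $x$. So $-\nabla V$ is
$|\lambda(V(x))|$ on $\fp_\lambda$, and is zero on the $H_a$. Taking
the $J$-invariant part gives
\[
 -\nabla db_P(Z_k,\bar Z_l)=\theta_k\delta_{kl},\qquad
 \operatorname{div}V=-2\sum_k\theta_k.
\]

Let $e_k$ and $\bar e_k$ be exterior multiplication by the covectors
dual to $Z_k$ and $\bar Z_k$. Then
\[
 D_1=\sum_k(\bar e_k\nabla_{\bar Z_k}-\bar e_k^*\nabla_{Z_k}),\qquad
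 \Psi_P=\sum_k\bigl((\bar Z_kb_P)\bar e_k+(Z_kb_P)\bar e_k^*\bigr).
\]
Since $\Psi_P$ is pulled back from $X_1$, it anticommutes with $D'$.
The first-order part of $\{D_1,\Psi_P\}$ is
$\sum_k((Z_kb_P)\nabla_{\bar Z_k}-(\bar Z_kb_P)\nabla_{Z_k})
=i\nabla_{JV}$. In the remaining part, the $(2,0)$ and $(0,2)$
components of the Hessian cancel by symmetry. We get
\[
 -\{D,\Psi_P\}=-i\nabla_{JV}+\sum_k\theta_k(2\bar e_k\bar e_k^*-1).
\]
Let $\mu'$ be the action of $\mu$ on $E\otimes K_{X_1}^{-1}$.
Substituting \eqref{eq:moment} proves \eqref{eq:anti}, with
\begin{equation}\label{eq:R}
 \cR_P=\mu'+\sum_k\mu_ke_ke_k^*+\sum_k(\mu_k-\theta_k)
       +\sum_k(2\theta_k-\mu_k)\bar e_k\bar e_k^*.
\end{equation}

The table shows that $0\leq\theta_k\leq\mu_k\leq2\theta_k$ and
$\sum_k(\mu_k-\theta_k)\geq\sum_at_a$. If $E\otimes K_{X_1}^{-1}$ is
semipositive, its line summands on $\HH^d$ have all $n_a\geq0$, so
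$\mu'\geq0$. Then $\cR_P\geq\sum_at_a$. This sum has a positive lower
bound, because $|V|$ takes finitely many positive values as $P$
varies.

Finally, for $f$ as in the statement,
$\nabla_Vf=-i\nabla_{JV}f=\mu f$. On $q_1=0$ we have
$\cR_P=\mu-\sum\theta_k$. Together these give \eqref{eq:div}.
\end{proof}

\subsection{A Fredholm homotopy that removes the potential}

The first-order term in \eqref{eq:anti} is controlled by the collapse
of the unipotent fibres.

\begin{lemma}\label{lem:poincare}
For every smooth section $u$ of $\cE$ on $M$ and every $P\in\cP$,
\[
 \bigl(|u-u_P|^2\bigr)_P\leq
 C_\tau e^{-2h}\bigl(|\nabla u|^2+|u|^2\bigr)_P
 \qquad\text{on }U_P.
\]
\end{lemma}

\begin{proof}
By equivariance we may take $x$ as in \eqref{eq:siegel}, and then
$P=\xi P_k\xi^{-1}$ for some $k$. Since $b_P(x)>h(x)-\tau$,
inequalities \eqref{eq:standard} and \eqref{eq:root} give
$\lambda_k(H)\geq h(x)-C_\tau$. Every root in $\fn_{P_k}$ involves
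$\lambda_k$. Hence
\[
 |Y|_x=|e^{-H}\omega^{-1}\xi^{-1}Y|_o\leq C_\tau e^{-h(x)}|Y|_o
 \qquad(Y\in\fn_P).
\]
The derivative of $n\mapsto n^{-1}u(nx)$ along the left-invariant
field $Y$ is bounded by $C|Y|_x(|\nabla u|+|u|)(nx)$. Apply the
Poincar\'e inequality on the compact manifold
$(\Gamma_0\cap N_P)\backslash N_P$, with the metric defined by
$|\cdot|_o$. Only finitely many such manifolds occur.
\end{proof}

\begin{proposition}\label{prop:fredholm}
Suppose that $E\otimes K_{X_1}^{-1}$ is Nakano semipositive along
$X_1$, and that $\tau$ is large. Let $A$ be a bounded self-adjoint
endomorphism of $\cE$ over $M$ which anticommutes with $\Psi$. Then
$D+A$ is Fredholm.
\end{proposition}

\begin{proof}
On $\{h>R\}$ we have $\Psi=\sum w_P\Psi_P$, and so
\[
 \{D,\Psi\}=\sum_Pw_P\{D,\Psi_P\}+\sum_P[D,w_P]\Psi_P.
\]
The last sum is an endomorphism of norm at most $C/\tau$. Fix $\tau$
so that this is at most $c_0/2$. Let $R'>R$, and let
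$u\in C_c^\infty(M,\cE)$ be supported in $\{h>R'\}$. By
Lemma~\ref{lem:anti},
\[
 -\langle\{D,\Psi\}u,u\rangle\geq\frac{c_0}2\|u\|^2
 -\sum_{P\in\Gamma_0\backslash\cP}
  \Bigl|\int_{\Gamma_P\backslash U_P}w_P\langle\cY_Pu,u\rangle\Bigr|.
\]

An integral over $\Gamma_P\backslash U_P$ is unchanged when the
integrand is replaced by its constant term. The functions $w_P$ and
$h$ are $N_P$-invariant there. The operator $\cY_P$ commutes with
$N_P$, so $(\cY_Pu)_P=\cY_P(u_P)=0$. We may thus replace
$\langle\cY_Pu,u\rangle$ by $\langle\cY_Pu,u-u_P\rangle$. The
Cauchy--Schwarz inequality and Lemma~\ref{lem:poincare} bound the sum
by $C_\tau e^{-R'}\|u\|_{H^1}^2$.

Put $B=D+A$. Then $\{B,\Psi\}=\{D,\Psi\}$ and
$\|u\|_{H^1}\leq C_A(\|Bu\|+\|u\|)$. It follows that
\[
 \frac{c_0}2\|u\|^2\leq2\|\Psi\|\,\|Bu\|\,\|u\|
    +C_{\tau,A}\,e^{-R'}\bigl(\|Bu\|^2+\|u\|^2\bigr).
\]
For large $R'$ this gives $\|Bu\|\geq c\|u\|$. Using a cutoff
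function, we obtain
\[
 \|u\|_{H^1}\leq C\bigl(\|Bu\|+\|u\|_{L^2(\{h\leq R'+1\})}\bigr)
 \qquad\text{for all }u\in H^1.
\]
By Rellich's lemma, $B$ has closed range and finite-dimensional
kernel. Since it is self-adjoint, it is Fredholm.
\end{proof}

\subsection{Cuspidality of the kernel}

The next lemma is a geometric form, for a single factor, of Wallach's
theorem on constant terms \cite{Wallach}.

\begin{lemma}\label{lem:cuspidal}
Suppose that $E\otimes K_{X_1}^{-1}$ is Nakano semipositive along
$X_1$. Every smooth $u\in L^2(M,\cE)$ with $q_1=0$ and
$\bar\partial_1u=0$ is cuspidal.
\end{lemma}

\begin{proof}
Fix $P\in\cP$. Replacing $(P_0,\fa,o)$ by a rational conjugate does
not change the functions $b_{P'}$, so we may assume $P=P_k$. The flow
of $V=\nabla_1b_P$ is $\phi_s(po)=pe^{sV(o)}o$ for $p\in P$, and it
descends to $\Gamma_P\backslash X$. Let
$\mathcal C\subset\Gamma_P\backslash X$ be compact. We claim that
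\begin{equation}\label{eq:flow}
 \phi_s(\mathcal C)\subset\Gamma_P\backslash U_P
 \qquad\text{for large }s.
\end{equation}

Let $L_P$ be the Levi subgroup centralizing
$\fa_P=\bigcap_{l\neq k}\ker\lambda_l$. The vector $V(o)$ is central
in its Lie algebra. Write $V(o)=H'+H''$, where $H'\in\fa_P$ and $H''$
is tangent to the $\QQ$-anisotropic part of the central torus of
$L_P$. Rational characters vanish on $H''$, so
$\rho_k(H')=\tr(\ad V(o)|\fn_P)>0$. Hence $\lambda_k(H')>0$. An
anisotropic torus is compact modulo any arithmetic subgroup. So
$e^{sH''}$ stays bounded modulo elements of $\Gamma_P$ that are
central in $L_P$. Consequently $\phi_s(\mathcal C)$ lies in the image
of $N_Pe^{sH'}\mathcal C'o$ for a fixed compact set
$\mathcal C'\subset L_P$.

For $l\neq k$ we have $\lambda_l(H')=0$, and \eqref{eq:root} gives
$\varpi_l(H')<\varpi(H')$. Thus $\varpi_k(H')=\varpi(H')$. By
Lemma~\ref{lem:siegel}, both $b_P$ and $b_P-\max_{P'\neq P}b_{P'}$
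tend to infinity along $e^{sH'}o$. The $b_{P'}$ are uniformly
Lipschitz, so the same holds uniformly on $e^{sH'}\mathcal C'o$. Now
\eqref{eq:flow} follows from Proposition~\ref{prop:height}(iii)
and~(iv).

Apply \eqref{eq:div} to $f=u_P$. For large $s$ we obtain
\[
 e^{2c_0s}\int_{\mathcal C}|u_P|^2
 \leq\int_{\phi_s(\mathcal C)}|u_P|^2
 \leq\int_{\Gamma_P\backslash U_P}|u|^2\leq\|u\|^2.
\]
Letting $s\to\infty$, and then varying $\mathcal C$, gives $u_P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
By Proposition~\ref{prop:fredholm}, the maps
$(D+t\Phi_\varphi)^+:H^1\to L^2$, $t\geq0$, form a norm-continuous
path of $Q$-equivariant Fredholm operators.
Proposition~\ref{prop:witten} then gives \eqref{eq:L2}.

For the second assertion, we first check that $\Lambda^{p,0}T^*X_1$ is
Nakano semipositive. Identify $T^{1,0}X_1$ with $\fp^+$, and the fibre
of this bundle with $\Lambda^p\fp^-\subset\Lambda^p\fg_{1,\CC}$. The
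curvature on $(Z_k,\bar Z_l)$ is the action of $-[Z_k,\bar Z_l]$. The
operator $\bar Z_l$ annihilates $\Lambda^p\fp^-$ and is adjoint to
$Z_l$. So the Nakano form is
\[
 \sum_{k,l}\langle\bar Z_lZ_ku_k,u_l\rangle
   =\Bigl|\sum_kZ_ku_k\Bigr|^2\geq0.
\]

Suppose now that $E\otimes K_{X_1}^{-1}$ is Nakano positive along
$X_1$. Along each slice, $\cE$ consists of forms of top holomorphic
degree with values in a sum of copies of the Nakano positive bundle
$E\otimes K_{X_1}^{-1}\otimes\Lambda^{*,0}T^*X_1$. The
Bochner--Kodaira--Nakano identity along $X_1$
\cite[Ch.~VII]{Demailly} is an identity of $G$-invariant differential
operators, and can be integrated over $M$. For some $\kappa>0$ it
gives
\[
 \|Du\|^2\geq\|D_1u\|^2\geq\kappa\|u^{q_1>0}\|^2
 \qquad(u\in H^1),
\]
where $u^{q_1>0}$ is the part of $u$ with $q_1>0$. Every $u\in\ker D$
therefore has $q_1=0$ and $\bar\partial_1u=0$. By
Lemma~\ref{lem:cuspidal}, it is cuspidal.
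\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Along $X_j$, the bundle $L_\mm\otimes K_{X_j}^{-1}$ is
$K_{X_j}^{m_j-1}$. It is semipositive for $m_j\geq1$ and positive for
$m_j\geq2$. Theorem~\ref{thm:bundle} applies in these cases. The
conjugate-linear Hodge star identifies the harmonic forms for $\mm$
with those for $-\mm$, preserving parity and cuspidality. So replacing
$\mm$ by $-\mm$ dualizes $\Ind_Q(D^+)$ and $\Ind_Q(D_\cusp^+)$. By
\eqref{eq:higher}, it also dualizes $(\pi_{\max})_*\alpha_\mm$. This
covers the negative weights.
\end{proof}

\subsection{Failure at the remaining weights}

Let $\cE_o^\pm$ be the even and odd parts of the fibre of $\cE$ at the
point fixed by $K$. For an irreducible unitary representation $\pi$ of
$G$, put
\[
 e_\mm(\pi)=\dim(\pi\otimes\cE_o^+)^K-\dim(\pi\otimes\cE_o^-)^K.
\]
On the finite-dimensional space $(\pi\otimes\cE_o)^K$, the operator
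$D$ is odd and self-adjoint. Each copy of $\pi$ in the discrete
spectrum thus contributes $e_\mm(\pi)$ to the index.

For the trivial representation, $e_\mm(\mathbf1)$ is a product over
the factors of $X$. The centre of $K$ forces an invariant form on
$X_j$ to have bidegree $(p,q)$ with $q-p=m_j\dim_\CC X_j$. So the
$j$-th factor is positive if $m_j=0$, and equals
$(-1)^{\dim_\CC X_j}$ if $m_j=\pm1$. Hence
\begin{equation}\label{eq:trivial}
 e_\mm(\mathbf1)\neq0\qquad\text{if }\max_j|m_j|\leq1.
\end{equation}
Other noncuspidal contributions might cancel this one at a given
level. We isolate it with an Euler--Poincar\'e function at a finite
place, a device taken from \cite{Kottwitz,GP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The simply connected group with Lie algebra $\fg_\QQ$ has the form
$\mathbf G=\operatorname{Res}_{F/\QQ}\mathbf G'$, with $\mathbf G'$
absolutely almost simple and isotropic. Torsion-free subgroups of
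$\mathbf G(\RR)$ inject into $G$, so we may assume
$G=\mathbf G(\RR)$. Fix a finite place $v$ of $F$. Away from $v$, fix
a compact open subgroup $\mathsf K^v=\prod_{w\neq v}\mathsf K_w$ of
the finite adelic group, with one torsion-free factor.

Let $\sigma$ run over the faces of a chamber in the building of
$\mathbf G'(F_v)$, and let $\mathsf K_\sigma$ be their stabilizers.
The groups
$\Gamma(\sigma)=\mathbf G(\QQ)\cap\mathsf K^v\mathsf K_\sigma$ are
torsion-free. By strong approximation,
$M_\sigma=\Gamma(\sigma)\backslash X$ is the full adelic quotient of
that level. Let $I(\sigma)$ and $I_\cusp(\sigma)$ be the integer
indices of $D^+$ and $D_\cusp^+$ on $M_\sigma$. For
$\Gamma=\Gamma_0=\Gamma(\sigma)$, Theorem~\ref{thm:higher} gives
$(\pi_{\max})_*\alpha_\mm=\chi(M_\sigma)$. By \eqref{eq:trivial}, it
suffices to prove
\begin{equation}\label{eq:EP}
 \sum_\sigma(-1)^{\dim\sigma}
   \bigl(\chi(M_\sigma)-I_\cusp(\sigma)\bigr)=e_\mm(\mathbf1).
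\end{equation}

Put $f_v=\sum_\sigma(-1)^{\dim\sigma}
\operatorname{vol}(\mathsf K_\sigma)^{-1}1_{\mathsf K_\sigma}$. We use
three known results.
\begin{enumerate}
\item[(1)] The trace of $f_v$ is one on the trivial representation. It
is zero on every other irreducible unitary representation except the
Steinberg representation. The orbital integrals of $f_v$ vanish at
nonelliptic regular semisimple elements
\cite[Theorems~2 and~$2'$]{Kottwitz}.
\item[(2)] An irreducible summand of the discrete automorphic spectrum
that is tempered at one place is cuspidal
\cite[Theorem~4.3]{Wallach}, \cite[Proposition~4.10]{Clozel}.
\item[(3)] The $L^2$-Euler characteristic at level $\mathsf K$ is a
finite sum over rational Levi subgroups $\mathbf L$ and $\RR$-elliptic
classes $\gamma\in\mathbf L(\QQ)$. Each term is a constant independent
of $\mathsf K$, times the finite adelic orbital integral at $\gamma$
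of the constant term on $\mathbf L$ of
$\operatorname{vol}(\mathsf K)^{-1}1_{\mathsf K}$. The term for
$(\mathbf G,1)$ is the Euler characteristic of the arithmetic group
\cite[Theorem~6.1]{Arthur}, \cite{Harder}.
\end{enumerate}

Let $\pi$ run over the summands of the residual spectrum, counted with
multiplicity. Then
\[
 \sum_\sigma(-1)^{\dim\sigma}\bigl(I(\sigma)-I_\cusp(\sigma)\bigr)
 =\sum_\pi e_\mm(\pi_\infty)\,\tr\pi_v(f_v)\,
      \dim(\pi_{\mathrm{fin}}^v)^{\mathsf K^v}.
\]
The sum is finite, because the kernels of $D$ are finite-dimensional.
By (2), no $\pi_v$ here is the Steinberg representation. If $\pi_v$ is
trivial, then $\pi$ consists of the constants, by strong approximation
for the noncompact group $\mathbf G'(F_v)$. By (1), the sum equals
$e_\mm(\mathbf1)$.

If $\mm\neq0$, part (a) gives $I(\sigma)=\chi(M_\sigma)$, and
\eqref{eq:EP} follows. If $\mm=0$, then $I(\sigma)$ is the $L^2$-Euler
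characteristic, and we apply (3). For $\mathbf L=\mathbf G$, a
contributing element $\gamma$ lies in a compact subgroup at every
place. It has finite order, so $\gamma=1$ by the choice of
$\mathsf K^v$. This term is $\chi(M_\sigma)$. For
$\mathbf L\neq\mathbf G$, the alternating sum over $\sigma$ has as a
factor an orbital integral of the constant term of $f_v$. By (1) and
parabolic descent, these integrals vanish at all $\mathbf G$-regular
elements. By Harish-Chandra's density theorem for regular orbital
integrals, they vanish at every element. Hence
$\sum_\sigma(-1)^{\dim\sigma}(I(\sigma)-\chi(M_\sigma))=0$, which
proves \eqref{eq:EP}.
\end{proof}

\section{Explicit equivariant indices}
\label{sec:explicit}

\subsection{Hilbert modular varieties in all weights}

Let $F$ be totally real of degree $r\geq2$, and take
$\fg_\QQ=\mathfrak{sl}_2(F)$ and $G=\mathrm{PSL}_2(\RR)^r$. A
nonidentity element of $\Gamma$ is nontrivial in every factor, so it
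fixes at most one point of $\HH^r$. Let $x$ run over the finitely many
orbits of points with nontrivial stabilizer, and put
\[
 n_\Gamma=\frac{\chi(M)}{|Q|}-\sum_x\frac1{|\Gamma_x|}.
\]
Recall that $\epsilon(0)=2$, $\epsilon(\pm1)=-1$, and $\epsilon(m)=0$
otherwise.

\begin{theorem}\label{thm:hilbert}
For all $\Gamma$, $\Gamma_0$ and $\mm\in\ZZ^r$,
\begin{align}
 \alpha_\mm&=n_\Gamma[1]+\sum_x\ind_{\Gamma_x}^\Gamma[L_{\mm,x}],
   \label{eq:hilbert-higher}\\
 \Ind_Q(D_\cusp^+)&=n_\Gamma[\CC Q]+\sum_x\ind_{\Gamma_x}^Q[L_{\mm,x}]
     -\prod_{j=1}^r\epsilon(m_j)\,\mathbf1.\label{eq:hilbert-cusp}
\end{align}
\end{theorem}

\begin{proof}
Take for $Y$ a triangulated large sublevel set of $h$. All orbits of
cells are free except those of the vertices $x$. Counting the cells of
$\Gamma_0\backslash Y$ shows that the alternating number of free
orbits is $n_\Gamma$. So \eqref{eq:higher} gives
\eqref{eq:hilbert-higher}.

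We next extend \eqref{eq:L2} to $\mm=0$. Let $\varsigma=2e_1e_1^*-1$,
the parallel involution that records the holomorphic degree in the
first factor. Let
$\Phi'=(\partial_2\varphi\wedge)+(\partial_2\varphi\wedge)^*$, where
$\partial_2$ is the holomorphic differential along $X_2$. The
involution $\varsigma$ commutes with $D$, $\Psi_P$, $\cY_P$ and
$\Phi'$. For trivial $E$, formula \eqref{eq:R} reads
$\cR_P=t_1\varsigma$. Therefore
\[
 -\{D,\varsigma\Psi_P\}=-i\varsigma\cY_P+t_1,\qquad
 \{\Phi',\varsigma\Psi\}=0.
\]
The proof of Proposition~\ref{prop:fredholm} applies with
$\varsigma\Psi$ in place of $\Psi$, and shows that $D+t\Phi'$ is
Fredholm for every $t$. For $0\leq s\leq1$, the square of
$(1-s)\Phi'+s\Phi_\varphi$ is at least $|\partial_2\varphi|^2$. This
has a positive lower bound outside a compact set, by
Proposition~\ref{prop:height}(v). As in \eqref{eq:callias}, the linear
path from $D+t\Phi'$ to $D+t\Phi_\varphi$ is Fredholm for large $t$.
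With Proposition~\ref{prop:witten} and Theorem~\ref{thm:main}(a), we
conclude that \eqref{eq:L2} holds for every $\mm$.

It remains to find the index on the residual spectrum. For
$\pi=\bigotimes\pi_j$ we have $e_\mm(\pi)=\prod_je_{m_j}(\pi_j)$. A
principal or complementary series representation of
$\mathrm{PSL}_2(\RR)$ contains each even weight once, so its factor is
$1-2+1=0$. Thus each $\pi_j$ in a contributing representation is
trivial or in the discrete series. If all are in the discrete series,
then $\pi$ occurs only in the cuspidal spectrum
\cite[Theorem~4.3]{Wallach}. If one is trivial, then $\pi$ consists of
the constants, because $\Gamma_0$ is an irreducible lattice. The group
$Q$ acts trivially on the constants, and
$e_\mm(\mathbf1)=\prod_j\epsilon(m_j)$. Subtracting this from
\eqref{eq:L2} gives \eqref{eq:hilbert-cusp}.
\end{proof}

As an example, take $F=\QQ(\sqrt5)$,
$\Gamma=\mathrm{PSL}_2(\mathcal O_F)$ and $\Gamma_0=\Gamma(2)$. Here
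$Q=A_5$ and $\chi(M)=4$, and there are two elliptic orbits of each of
the orders $2,3,5$; see \cite[\S3]{WW}. Hence $n_\Gamma=-2$. Formula
\eqref{eq:hilbert-cusp} extends the computation of \cite{WW} from
parallel weights $m\geq2$ to all $(m_1,m_2)\in\ZZ^2$. The virtual
dimension of the cuspidal index is $4-\epsilon(m_1)\epsilon(m_2)$.

\subsection{Consequences for holomorphic cusp forms}

We return to a general $X$. Let $S^p(\Gamma_0,E)$ be the space of
holomorphic cuspidal sections of $\Lambda^{p,0}T^*X\otimes E$ on $M$,
and let $S^p(\Gamma,E)$ be its $Q$-invariant part.

\begin{proposition}\label{prop:forms}
Suppose that $E\otimes K_X^{-1}$ is Nakano positive along every
factor. Then
\[
 \sum_p(-1)^p[S^p(\Gamma_0,E)]
 =\sum_\sigma(-1)^{\dim\sigma}\ind_{\Gamma_\sigma}^Q[E_\sigma]
 \qquad\text{in }R(Q),
\]
and consequently
\[
 \sum_p(-1)^p\dim S^p(\Gamma,E)
 =\sum_\sigma(-1)^{\dim\sigma}\dim E_\sigma^{\Gamma_\sigma}.
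\]
\end{proposition}

\begin{proof}
Apply the proof of Theorem~\ref{thm:bundle} to each factor in turn. It
shows that $\ker D=\bigoplus_pS^p(\Gamma_0,E)$. The first identity is
then \eqref{eq:cusp} combined with \eqref{eq:higher}. The second
follows by Frobenius reciprocity.
\end{proof}

When the twist is positive on all factors, as it is here, the
dimensions for neat groups can also be studied on toroidal
compactifications, through Mumford's proportionality theorem
\cite{Mumford} and coherent vanishing theorems \cite{Lan}.
Proposition~\ref{prop:forms} obtains the identities at all levels,
together with the finite group actions, from the single class
$\alpha_E$.

For $G=\mathrm{Sp}_{2g}(\RR)$, the cotangent bundle has weight
$\operatorname{Sym}^2$ and the canonical bundle has weight
$\det^{g+1}$. The proposition applies to $E$ of weight $\det^k$ as
soon as $k\geq g+2$. So for every genus $g$ and every arithmetic
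$\Gamma$, the alternating sum of the dimensions of the Siegel
cusp-form spaces of weights
$\det^k\otimes\Lambda^p\operatorname{Sym}^2$ is periodic in $k$ in
this range. It equals $\chi(\Gamma\backslash X)$ whenever $k$ is also
divisible by the orders of all finite subgroups of $\Gamma$.

\begin{thebibliography}{99}
\small
\bibitem{Arthur} J. Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke
operators}, Invent. Math. 97 (1989), 257--290.
\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai,
\emph{Smooth compactifications of locally symmetric varieties},
2nd ed., Cambridge Univ. Press, 2010.
\bibitem{BM} D. Barbasch and H. Moscovici, \emph{$L^2$-index and the
Selberg trace formula}, J. Funct. Anal. 53 (1983), 151--201.
\bibitem{Borel} A. Borel, \emph{Introduction aux groupes
arithm\'etiques}, Hermann, 1969.
\bibitem{BG} A. Borel and H. Garland, \emph{Laplacian and the discrete
spectrum of an arithmetic group}, Amer. J. Math. 105 (1983), 309--335.
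\bibitem{BS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic
groups}, Comment. Math. Helv. 48 (1973), 436--491.
\bibitem{Clozel} L. Clozel, \emph{On the cohomology of Kottwitz's
arithmetic varieties}, Duke Math. J. 72 (1993), 757--795.
\bibitem{Deitmar} A. Deitmar, \emph{On the index of Dirac operators on
arithmetic quotients}, arXiv:dg-ga/9512001.
\bibitem{Demailly} J.-P. Demailly, \emph{Complex analytic and
differential geometry}, online book, 2012.
\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and
index theorem for the Bergman metric}, Ann. of Math. 118 (1983),
593--618.
\bibitem{GP} B. H. Gross and D. Pollack, \emph{On the Euler
characteristic of the discrete spectrum}, J. Number Theory 110 (2005),
136--163.
\bibitem{GHW} H. Guo, P. Hochs and H. Wang, \emph{A higher index
theorem on finite-volume locally symmetric spaces}, M\"unster J. Math.
18 (2025), 85--118.
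\bibitem{Harder} G. Harder, \emph{A Gauss--Bonnet formula for discrete
arithmetically defined groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 4
(1971), 409--455.
\bibitem{Kottwitz} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math.
127 (1988), 629--646.
\bibitem{Lan} K.-W. Lan, \emph{Vanishing theorems for coherent
automorphic cohomology}, Res. Math. Sci. 3 (2016).
\bibitem{Leuzinger} E. Leuzinger, \emph{An exhaustion of locally
symmetric spaces by compact submanifolds with corners}, Invent. Math.
121 (1995), 389--410.
\bibitem{LR} W. L\"uck and J. Rosenberg, \emph{Equivariant Euler
characteristics and $K$-homology Euler classes for proper cocompact
$G$-manifolds}, Geom. Topol. 7 (2003), 569--613.
\bibitem{Moore} C. C. Moore, \emph{Compactifications of symmetric
spaces II: the Cartan domains}, Amer. J. Math. 86 (1964), 358--378.
\bibitem{Moscovici} H. Moscovici, \emph{$L^2$-index of elliptic
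operators on locally symmetric spaces of finite volume}, Contemp.
Math. 10 (1982), 129--138.
\bibitem{Mourre} E. Mourre, \emph{Absence of singular continuous
spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78
(1981), 391--408.
\bibitem{Muller} W. M\"uller, \emph{Manifolds with cusps of rank one},
Lecture Notes in Math. 1244, Springer, 1987.
\bibitem{Mumford} D. Mumford, \emph{Hirzebruch's proportionality
theorem in the non-compact case}, Invent. Math. 42 (1977), 239--272.
\bibitem{Stern89} M. Stern, \emph{$L^2$-index theorems on locally
symmetric spaces}, Invent. Math. 96 (1989), 231--282.
\bibitem{Stern94} M. Stern, \emph{Lefschetz formulae for arithmetic
varieties}, Invent. Math. 115 (1994), 241--296.
\bibitem{Wallach} N. R. Wallach, \emph{On the constant term of a
square integrable automorphic form}, in Operator algebras and group
representations II, Pitman, 1984, 227--237.
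\bibitem{WW} H. Wang and W. Wu, \emph{Borel--Serre Callias classes and
cuspidal localization}, arXiv:2611.21192.
\bibitem{Wasserman} A. G. Wasserman, \emph{Equivariant differential
topology}, Topology 8 (1969), 127--150.
\bibitem{Witten} E. Witten, \emph{Supersymmetry and Morse theory},
J. Differential Geom. 17 (1982), 661--692.
\end{thebibliography}

\end{document}
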